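# The Maximum Mutual Information of Linear Space-Time Block Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an $n_t\times n_r$ Rayleigh fading system with $n_r<n_t$, a linear space-time block code (STBC) of rate $R<n_t$ generally cannot reach the ergodic capacity. Hassibi and Hochwald asked for the codes of a given rate with the largest mutual information. We prove upper bounds for this problem that hold at every SNR and do not depend on $n_t$ or on the delay. For every integer $R\le n_t$, the best complex-linear code is within half a nat of the capacity of the $R\times n_r$ channel. If conjugated symbols are allowed, the gain over this capacity is at most $\frac14\log n_r+O(1)$ nats, and the coefficient $\frac14$ is best possible. For full-rate codes at high SNR, we find the exact optimum in two classes. The punctured Perfect codes attain the optimum of all complex-linear codes. For $n_t\ge 2n_r$, the stacked Alamouti code and generalized Silver codes attain the optimum of all codes made of Alamouti blocks. No full-rate linear STBC exceeds the latter optimum by more than $7/4$ nats at high SNR, whatever the numbers of antennas.

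## I. Introduction and Background

When an STBC is used with an outer code, the achievable data rate is limited by the mutual information that the STBC allows. With $n_t$ complex symbols per channel use, an STBC can be information lossless. For $n_r<n_t$, however, such a code has more symbols than the receiver has observations. One therefore prefers a *full-rate* code, which carries $n_r$ symbols per channel use. Hassibi and Hochwald [1] proposed choosing the weight matrices to maximize the ergodic mutual information for a prescribed number of symbols. This problem is not convex, and they treated it by numerical search.

Later work has mainly dealt with particular families or with design criteria. Orthogonal designs were analyzed in [2] and stacked Alamouti codes in [3]. Asymptotic guidelines were given in [4]. An expansion at low SNR led to the criterion of small self-interference [5]. Using this criterion, Srinath and Rajan [6] constructed the generalized Silver codes, and found numerically that they allow more mutual information than the punctured Perfect codes [7], [8].

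This leaves open how much further one can go, possibly with many transmit antennas and a long delay. The general upper bounds known to us are the channel capacity and the Jensen bound $R\log(1+n_r\,\mathrm{SNR}/R)$, which appears in [9] for symbolwise decodable codes. For full-rate codes with $n_t\ge2n_r$ at high SNR, both exceed the performance of known codes by an amount proportional to $n_r$.

The contributions of this paper are as follows.

1. We show that the code rate acts as the effective number of transmit antennas. At every SNR, a complex-linear code of integer rate $R$ gains less than half a nat over V-BLAST on $R$ antennas. An arbitrary linear code gains at most $\frac14\log n_r+\frac{11}4$ nats.
2. For every $n_r$, we determine the exact high-SNR optimum of full-rate complex-linear codes. We do the same for full-rate Alamouti-block codes with $n_t\ge2n_r$. The optima are attained by the two families compared in [6].
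3. For $n_t\ge 2n_r$, we determine the high-SNR optimum of all full-rate linear codes to within $7/4$ nats. For example, when $n_t=2n_r$, every full-rate linear code falls short of capacity by at least $n_r-O(\log n_r)$ bits.

The proof uses a regularized form of Gurvits' capacity of a completely positive map [10]. Tracking a capacity through an induction is the idea of his proof of the van der Waerden conjecture [11]. Variational formulas of this type describe determinants of *free* semicircular matrices [12], [13], and Gaussian integration by parts is a standard tool for MIMO channels [14]. The new step is a differential inequality for the minimized functional. It holds in finite dimension, for arbitrary weight matrices, and gives sharp constants.

Section II contains the definitions and Section III states the results. The upper bounds are proved in Sections IV and V. Section VI treats the codes that attain them, and Section VII lists what remains open.

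*Notations:* Logarithms are natural, $j=\sqrt{-1}$, and $x_+=\max(x,0)$. The Frobenius norm is $\|\cdot\|$, and $\preceq$ is the positive semidefinite order. The digamma function is $\psi$. A Gamma variable of shape $x$ and unit scale has mean logarithm $\psi(x)$, and
$$\log x-\frac1{2x}-\frac1{12x^2}<\psi(x)<\log x-\frac1{2x}.\tag{1}$$

## II. System Model

The channel is
$$Y=\sqrt{\rho/n_t}\,HS+N,$$
where $S\in\mathbb C^{n_t\times T}$ is the codeword and $\rho$ is the SNR. The entries of $H\in\mathbb C^{n_r\times n_t}$ and of $N$ are independent $\mathcal N_{\mathbb C}(0,1)$ variables. Only the receiver knows $H$. The ergodic capacity is [15]
$$\mathcal C_{n_t\times n_r}=\mathbb E\log\det\Big(I+\frac\rho{n_t}HH^H\Big).$$

**Definition 1** (*Linear STBC*). A linear STBC has codewords $S(s)=\sum_{i=1}^{2k}s_iA_i$, where $s\in\mathbb R^{2k}$ and the weight matrices satisfy $\sum_i\|A_i\|^2=2n_tT$. Its rate is $R=k/T$. It is full-rate if $R=\min(n_t,n_r)$.

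The weight matrices need not be unitary, orthogonal to each other, or of equal energy.

**Definition 2** (*Complex-linear code*). The code is complex-linear if $S$ is a $\mathbb C$-linear function of the symbols $s_{2i-1}+js_{2i}$.

**Definition 3** (*Alamouti-block code*). The code is an Alamouti-block code if $n_t$ and $T$ are even and every codeword is an array of $2\times2$ blocks of the form
$$\begin{bmatrix}u&v\\-\bar v&\bar u\end{bmatrix}.$$
The blocks may be arbitrary real-linear functions of $s$.

V-BLAST and the Perfect codes are complex-linear. The second class consists of the codes whose codewords are quaternionic matrices, a structure widely used for fast decoding [16].

Put $d=2T$ and identify $\mathbb C^T$ with $\mathbb R^d$. For a row vector $h\in\mathbb C^{n_t}$, define the real $d\times2k$ matrix $M(h)$ by
$$M(h)s=\sqrt{\rho/n_t}\;hS(s).$$
If $h$ is a row of $H$, then $\mathbb E\|M(h)\|^2=\rho d$.

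**Definition 4** (*Maximum mutual information*). With $h_1,\dots,h_{n_r}$ the rows of $H$, the maximum mutual information of the code is [1], [6]
$$\mathcal I_{STBC}=\frac1d\,\mathbb E\log\det\Big(I+\sum_{l=1}^{n_r}M(h_l)^TM(h_l)\Big).\tag{2}$$

## III. Limits Imposed by the Code Rate

Define
$$\mathcal C_\infty(R,n,\rho)=\min_{y>0}\Big\{R\log\Big(1+\frac{ny\rho}R\Big)+n(y-1-\log y)\Big\}.\tag{3}$$
This is the large-system formula of Verdú and Shamai [17] for an $R\times n$ channel, written as a minimum. Define also
$$
\begin{aligned}
\varepsilon_{\mathbb C}(n)&=n-n\log n+\sum_{m=1}^n\psi(m),\\
\varepsilon_{\mathbb H}(n)&=n-n\log n+\sum_{m=1}^n\big(\psi(2m)-\log2\big),\\
\varepsilon_{\mathbb R}(n)&=n-n\log n+\log n!.
\end{aligned}
$$
The identity $\sum_{m\le n}\psi(m)=n\psi(n)-n+1$, the bounds (1) and Stirling's inequalities give
$$\varepsilon_{\mathbb C}(n)<\tfrac12,\qquad \tfrac14\log n\le\varepsilon_{\mathbb H}(n)\le\tfrac14\log n+1,\qquad \varepsilon_{\mathbb R}(n)\le\tfrac12\log n+1.\tag{4}$$

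| $n$ | $\varepsilon_{\mathbb C}$ | $\varepsilon_{\mathbb H}$ | $\varepsilon_{\mathbb R}$ |
|---|---|---|---|
| 1 | 0.423 | 0.730 | 1.000 |
| 2 | 0.459 | 0.906 | 1.307 |
| 4 | 0.479 | 1.083 | 1.633 |

*Table I. The three constants, in nats.*

**Theorem 1.** For all $n_t,n_r,T$ and $\rho$, a linear STBC of rate $R$ satisfies
$$\mathcal I_{STBC}\le\mathcal C_\infty(R,n_r,\rho)+\varepsilon,$$
where one may take

1. $\varepsilon=\varepsilon_{\mathbb C}(n_r)$ if the code is complex-linear;
2. $\varepsilon=\varepsilon_{\mathbb H}(n_r)$ if it is an Alamouti-block code;
3. $\varepsilon=\min\{\varepsilon_{\mathbb R}(n_r),\ \varepsilon_{\mathbb H}(n_r)+\frac74\}$ in every case.

The first two constants are best possible for every $n_r$, by the next theorem.

**Theorem 2.**

1. Let $R\le n_t$ be an integer. V-BLAST on $R$ antennas and the Perfect code punctured to $R$ layers both have
$$\mathcal I_{STBC}=\mathcal C_{R\times n_r}\ge\mathcal C_\infty(R,n_r,\rho).$$
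If $R=n_r$, then $\mathcal I_{STBC}-\mathcal C_\infty\to\varepsilon_{\mathbb C}(n_r)$ as $\rho\to\infty$.
2. Let $R=n_r\le n_t/2$. The stack of $n_r$ Alamouti codes has $\mathcal I_{STBC}-\mathcal C_\infty\to\varepsilon_{\mathbb H}(n_r)$. So does every generalized Silver code whose layers occupy disjoint positions. This includes the $4\times2$, $8\times2$ and $8\times3$ codes of [6].

For given $n_t,n_r,R,\rho$, let $\mathcal I^*$ be the supremum of $\mathcal I_{STBC}$ over all linear codes of all delays. Let $\mathcal I^*_{\mathbb C}$ and $\mathcal I^*_{\mathbb H}$ be the suprema over complex-linear and Alamouti-block codes.

**Corollary 1.** For every integer $R\le n_t$ and every SNR,
$$0\le\mathcal I^*_{\mathbb C}-\mathcal C_{R\times n_r}<\tfrac12,\qquad 0\le\mathcal I^*-\mathcal C_{R\times n_r}\le\tfrac14\log n_r+\tfrac{11}4 .$$
The coefficient $\frac14$ cannot be reduced.

**Corollary 2.** Let $R=n_r<n_t$ and $\rho\to\infty$. Then
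$$\mathcal I^*_{\mathbb C}=n_r\log\frac\rho{n_r}+\sum_{m=1}^{n_r}\psi(m)+o(1).$$
Put $\mathcal I_A=n_r\log\frac\rho{2n_r}+\sum_{m=1}^{n_r}\psi(2m)$. If $n_t\ge2n_r$, then
$$\mathcal I_A-o(1)\le\mathcal I^*\le\mathcal I_A+\tfrac74+o(1),$$
and, if $n_t$ is also even, $\mathcal I^*_{\mathbb H}=\mathcal I_A+o(1)$. For every $n_t>n_r$,
$$\mathcal C_{n_t\times n_r}-\mathcal I^*\ge(n_t-n_r)\log\frac{n_t}{n_t-n_r}-\varepsilon_{\mathbb R}(n_r)-o(1).\tag{5}$$

## IV. Adding One Receive Antenna at a Time

Fix a code and one of the three classes in Theorem 1 that contains it. Set
$$a=1\ \text{(complex-linear)},\qquad a=\tfrac12\ \text{(Alamouti-block)},\qquad a=0\ \text{(all linear codes)}.$$
Unless it is fixed, $h$ has the distribution of a row of $H$. We write $M=M(h)=\sum_{\alpha=1}^{2n_t}x_\alpha M_\alpha$, where $x$ is a standard real Gaussian vector.

### A. Symmetries and the potential

Let $J$ be the orthogonal $d\times d$ matrix of multiplication by $j$. Then $JM(h)=M(jh)$.

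For $a=\frac12$, let $J_2$ act on each pair of time slots by $(y_1,y_2)\mapsto(-\bar y_2,\bar y_1)$. This map is orthogonal and anticommutes with $J$. Definition 3 gives $J_2M(h)=M(\hat h)$, where $\hat h$ is obtained by applying the same map to each pair of entries of $h$.

Let $\mathcal U$ be the finite group generated by $J$, together with $J_2$ when $a=\frac12$. For every $U\in\mathcal U$, the matrices $UM$ and $M$ have the same distribution. Let $\mathcal A$ be the algebra of real $d\times d$ matrices that commute with $\mathcal U$, and let $\mathcal P$ be the set of its symmetric positive definite elements. The average
$$\pi(X)=\frac1{|\mathcal U|}\sum_{U\in\mathcal U}UXU^T$$
is the orthogonal projection onto $\mathcal A$.

When $a=1$, we also have $MJ_0=JM$, where $J_0$ multiplies the complex symbols by $j$. Call a symmetric $2k\times2k$ matrix $D$ *admissible* if it is positive definite and, when $a=1$, commutes with $J_0$. If $D$ is admissible, so is $D+M^TM$.

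For $P\in\mathcal P$ and an integer $m\ge0$, put $\Phi(P)=\mathbb E[M^TPM]$ and
$$V_m(D,P)=\log\det\big(D+\Phi(P)\big)+\operatorname{tr}P-m\log\det P,\qquad \Psi_m(D)=\inf_{P\in\mathcal P}V_m(D,P).$$
Letting $P\to0$ shows that $\Psi_0(D)=\log\det D$. For $m\ge1$, the sublevel sets of $V_m(D,\cdot)$ are compact subsets of $\mathcal P$, because $V_m\ge\log\det D+\operatorname{tr}P-m\log\det P$.

Theorem 1 will follow from the next inequality.

**Theorem 3.** For every admissible $D$ and every $m\ge1$,
$$\mathbb E\,\Psi_{m-1}(D+M^TM)\le\Psi_m(D)+d\lambda_m,$$
where
$$\lambda_m=\begin{cases}\psi(m/a)+\log a,&a\in\{1,\frac12\},\\[2pt] \log m-\big(\frac1{4m}-2m^{-3/2}\big)_+,&a=0.\end{cases}$$

### B. An interpolation

Fix $D$ and $m$. For $P\in\mathcal P$ and $\tau>0$, put
$$W=(D+\Phi(P))^{-1/2},\qquad B=P^{1/2}M(h)W,\qquad Q=P+BB^T,\qquad G=(\tau I+Q)^{-1}.$$
Let $\tilde B=P^{1/2}M(\tilde h)W$, where $\tilde h$ is an independent copy of $h$. The symbol $\tilde{\mathbb E}$ denotes expectation over $\tilde h$ alone. Define
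$$g(P,\tau,x)=V_m(D,P)+\log\det(\tau I+Q),\qquad f(\tau,x)=\min_{P\in\mathcal P}g(P,\tau,x).$$
The minimum exists since $g\ge V_m+d\log\tau$. The minimizer depends on $\tau$ and on the channel. Finally, let
$$F(\tau)=\frac1d\big(\mathbb Ef(\tau,x)-\Psi_m(D)\big).$$
The function $F$ is concave and nondecreasing, since each $g$ has these properties in $\tau$.

We have $\det Q=\det P\cdot\det(I+MW^2M^T)$. Hence the value of $g$ at $\tau=0$ is $V_{m-1}(D+M^TM,P)$, and therefore
$$\mathbb E\,\Psi_{m-1}(D+M^TM)\le\Psi_m(D)+dF(\tau)\quad\text{for all }\tau>0.\tag{6}$$
It thus suffices to prove $F(0+)\le\lambda_m$.

Let $P_*$ minimize $V_m(D,\cdot)$. It does not depend on $h$ or $\tau$. A subscript $*$ will denote evaluation at $P_*$. For symmetric $X\in\mathcal A$, the derivative of $V_m$ at $t=0$ along
$$t\mapsto P^{1/2}(I+tX)P^{1/2}\tag{7}$$
is $\operatorname{tr}\big(X(P+\tilde{\mathbb E}[\tilde B\tilde B^T]-mI)\big)$. The matrix $\tilde{\mathbb E}[\tilde B\tilde B^T]$ lies in $\mathcal A$, by the invariance of $M$ under $\mathcal U$. It follows that
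$$\mathbb EQ_*=mI.\tag{8}$$
Jensen's inequality now gives
$$\mathbb E\,g(P_*,\tau,x)\le\Psi_m(D)+d\log(\tau+m),\qquad \log\tau\le F(\tau)\le\log(\tau+m).\tag{9}$$

For a real $d\times d$ matrix $X$, write $X^\pm=\frac12(X\mp JXJ)$. Then $X^+$ commutes with $J$, $X^-$ anticommutes with $J$, and $X=X^++X^-$ is an orthogonal decomposition.

**Lemma 1.** Fix $P\in\mathcal P$ and a real $2k\times d$ matrix $K$.

1. $\tilde{\mathbb E}\|\tilde BK\|^2\le\|K\|^2$.
2. $\big|\tilde{\mathbb E}\operatorname{tr}\big((\tilde BK)^2\big)\big|\le\tilde{\mathbb E}\|(\tilde BK)^-\|^2$.
3. If $a=\frac12$, then $\tilde{\mathbb E}\|(\tilde BK)^-\|^2=\frac12\tilde{\mathbb E}\|\tilde BK\|^2$.
4. With expectation over both $h$ and $\tilde h$, $\ \mathbb E\|(\tilde BB^T)^-\|^2\le\frac12\mathbb E\|\tilde BB^T\|^2$.

*Proof:* Part 1 holds because $\tilde{\mathbb E}[\tilde B^T\tilde B]=W\Phi(P)W\preceq I$.

Put $X=\tilde BK$. For $U\in\mathcal U$, the matrix $UX$ has the distribution of $X$. A matrix that anticommutes with $J$ is traceless, so
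$$\operatorname{tr}(X^2)=\operatorname{tr}\big((X^+)^2\big)+\operatorname{tr}\big((X^-)^2\big).$$
Replacing $X$ by $JX$ changes the sign of the first term, which therefore has mean zero. The second term is at most $\|X^-\|^2$ in absolute value. This proves part 2. Part 3 follows from $(J_2X)^-=J_2X^+$.

For part 4, use $2\|X^-\|^2=\|X\|^2+\operatorname{tr}(X^TJXJ)$ with $X=\tilde BB^T$. The mean of the last term is $\operatorname{tr}(\Sigma^2)$, where $\Sigma=\mathbb E[B^TJB]$. This is nonpositive because $\Sigma$ is antisymmetric. ∎

### C. The differential inequality

Let $\mathcal L=\frac12\sum_\alpha(\partial^2_{x_\alpha}-x_\alpha\partial_{x_\alpha})$ be the Ornstein–Uhlenbeck operator. Put
$$\nu=\operatorname{tr}(QG^2)-\tilde{\mathbb E}\|(\tilde BB^TG)^-\|^2 .$$
All derivatives of $g$ in $\tau$ and $x$ are taken with $P$ fixed.

**Lemma 2.** If $P$ minimizes $g(\cdot,\tau,x)$, then at $(P,\tau,x)$,
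$$\mathcal Lg\le(\tau+m)\,\partial_\tau g-d-\nu,\tag{10}$$
$$\nu\ge a\big(\partial_\tau g+\tau\,\partial_\tau^2g\big).\tag{11}$$

*Proof:* We have $\partial_\tau g=\operatorname{tr}G$, $\partial_\tau^2g=-\operatorname{tr}(G^2)$ and $QG=I-\tau G$. Put
$$\Omega=P+\tilde{\mathbb E}\big[\tilde B(I-B^TGB)\tilde B^T\big].$$
The invariance of $\tilde B$ under $\mathcal U$ shows that $\Omega\in\mathcal A$.

We first compute the optimality condition. Since $\det(\tau I+Q)=\det\big(\tau I+P(I+MW^2M^T)\big)$, the derivative of $\log\det(\tau I+Q)$ along (7) is
$$\operatorname{tr}(XQG)-\tilde{\mathbb E}\operatorname{tr}(X\tilde BB^TGB\tilde B^T).$$
Here the second term comes from the variation of $W^2$. Adding the derivative of $V_m$, we get
$$\operatorname{tr}\big(X(\Omega-(m-1)I-\tau G)\big)=0$$
for all symmetric $X\in\mathcal A$. Take $X=\pi(G)$. As $\Omega$ and $I$ lie in $\mathcal A$,
$$\operatorname{tr}(G\Omega)=(m-1)\operatorname{tr}G+\tau\|\pi(G)\|^2\le(m-1)\operatorname{tr}G+\tau\operatorname{tr}(G^2).\tag{12}$$

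Next, $B$ is linear in $x$. Differentiating $\log\det(\tau I+P+BB^T)$ gives
$$\frac12\sum_\alpha\partial_{x_\alpha}^2g=\tilde{\mathbb E}\Big[\operatorname{tr}(G\tilde B\tilde B^T)-\operatorname{tr}(G\tilde BB^TGB\tilde B^T)-\operatorname{tr}\big((\tilde BB^TG)^2\big)\Big],$$
$$\frac12\sum_\alpha x_\alpha\partial_{x_\alpha}g=\operatorname{tr}(GBB^T)=d-\tau\operatorname{tr}G-\operatorname{tr}(GP).$$
Hence
$$\mathcal Lg=\operatorname{tr}(G\Omega)+\tau\operatorname{tr}G-d-\tilde{\mathbb E}\operatorname{tr}\big((\tilde BB^TG)^2\big).$$
Apply (12), and part 2 of Lemma 1 with $K=B^TG$. Since $\operatorname{tr}G-\tau\operatorname{tr}(G^2)=\operatorname{tr}(QG^2)$, this yields (10).

To obtain (11), note that $\|K\|^2=\operatorname{tr}(BB^TG^2)\le\operatorname{tr}(QG^2)$. So it suffices to show
$$\tilde{\mathbb E}\|(\tilde BK)^-\|^2\le(1-a)\|K\|^2.$$
For $a=0$ and $a=\frac12$, this follows from parts 1 and 3 of Lemma 1. For $a=1$, the matrix $W$ commutes with $J_0$. Thus $BJ_0=JB$ and $\tilde BJ_0=J\tilde B$, and $G$ commutes with $J$. It follows that $(\tilde BK)^-=0$. ∎

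The minimizer need not be differentiated in order to average these inequalities.

**Lemma 3.** In the sense of distributions on $(0,\infty)$,
$$a\tau F''\le(\tau+m-a)F'-1.\tag{13}$$
Moreover, suppose that $w(\tau,x)\ge0$ is continuous and that $w\le\nu$ at every minimizer. Then, for almost all $\tau$,
$$(\tau+m)F'(\tau)\ge1+\frac1d\,\mathbb Ew(\tau,x).\tag{14}$$

*Proof:* A minimizer satisfies $V_m(D,P)+d\log\tau\le g(P_*,\tau,x)$. As $(\tau,x)$ ranges over a compact set, the minimizers therefore stay in a compact subset of $\mathcal P$. Locally, $f$ is then a minimum of functions with uniformly bounded second derivatives, so it is the sum of a concave function and a quadratic.

By Alexandrov's theorem [18, Sections 6.3 and 6.4], such a function has a second-order Taylor expansion almost everywhere. The Hessian in this expansion is the density of the absolutely continuous part of the distributional Hessian. The singular part is negative semidefinite.

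At a point where the expansion exists, let $P$ be a minimizer. The function $g(P,\cdot,\cdot)-f$ is nonnegative and vanishes at that point. Hence $\nabla f=\nabla g$ and $\nabla^2f\preceq\nabla^2g$ there. By Lemma 2,
$$\mathcal Lf+a\tau\,\partial_\tau^2f\le(\tau+m-a)\,\partial_\tau f-d,\qquad \mathcal Lf\le(\tau+m)\,\partial_\tau f-d-w$$
almost everywhere. The sign of the singular part shows that both inequalities also hold as distributions.

Test them against $\eta(\tau)\chi_b(x)\gamma(x)$. Here $\eta\ge0$ is smooth with compact support in $(0,\infty)$, $\gamma$ is the Gaussian density, and $\chi_b(x)=\chi(x/b)$ for a smooth compactly supported cutoff $0\le\chi\le1$ that equals one near zero. Since $\mathcal L$ is symmetric with respect to $\gamma$, the term $\mathcal Lf$ contributes $\int\eta\,\mathbb E[f\,\mathcal L\chi_b]\,d\tau$.

As $b\to\infty$, the functions $\mathcal L\chi_b$ are uniformly bounded and tend to zero pointwise. Also, $f$ has at most logarithmic growth in $x$, locally uniformly in $\tau$. This contribution therefore tends to zero. Move the $\tau$-derivatives onto the test function, and use dominated convergence for $f$ and Fatou's lemma for $w$. This gives (13) and (14). ∎

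*Proof of Theorem 3 for $a>0$:* Let $\xi$ be a Gamma variable with shape $m/a$ and scale $a$. Put $F_0(\tau)=\mathbb E\log(\tau+\xi)$. Integration by parts gives $\mathbb E[a\xi\varphi'(\xi)]=\mathbb E[(\xi-m)\varphi(\xi)]$ for $\varphi(\xi)=1/(\tau+\xi)$. This says that
$$a\tau F_0''=(\tau+m-a)F_0'-1.$$
Subtracting from (13), we find that
$$e^{-\tau/a}\,\tau^{1-m/a}\,\big(F'(\tau)-F_0'(\tau)\big)$$
has a nonpositive distributional derivative. It tends to zero at infinity, because $F'$ and $F_0'$ are bounded on $[1,\infty)$. It is therefore nonnegative, and $F-F_0$ is nondecreasing.

Both $F$ and $F_0$ lie between $\log\tau$ and $\log(\tau+m)$, so their difference tends to zero at infinity. Hence $F\le F_0$, and
$$F(0+)\le\mathbb E\log\xi=\psi(m/a)+\log a.$$
Now use (6). ∎

## V. Extension to All Linear STBCs

Let $a=0$. Inequality (11) now says only that $\nu\ge0$. We obtain a better bound on average by comparing the channel-dependent minimizer with the fixed matrix $P_*$, for which part 4 of Lemma 1 is available.

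### A. Stability of the minimizer

Fix $\tau$ and $h$. Define a linear map $Z(P)$ on $\mathbb R^{2k}\times\mathbb R^d$ by
$$Z(P)(s,z)=\Big(D^{1/2}s,\ \ z,\ \ \big(P^{1/2}M_\alpha s\big)_{\alpha=1}^{2n_t},\ \ \tau^{-1/2}P^{1/2}\big(M(h)s+z\big)\Big).$$
Separate the last $d$ rows from the others. Since $\Phi(P)=\sum_\alpha M_\alpha^TPM_\alpha$, we can write
$$Z(P)\begin{bmatrix}W&0\\0&I\end{bmatrix}=\begin{bmatrix}E\\ \tau^{-1/2}L\end{bmatrix},\qquad E^TE=I,\quad L=[\,B\ \ P^{1/2}\,],\quad LL^T=Q.$$
Consequently
$$g=\log\det\big(Z(P)^TZ(P)\big)+\operatorname{tr}P-m\log\det P+d\log\tau.\tag{15}$$
The orthogonal projection onto the range of $Z(P)$ has upper right block
$$O(P)=\sqrt\tau\,EL^TG.$$

A matrix $O$ of this shape has one $d\times d$ block $O_\alpha$ for each $\alpha$. Define
$$[O]^2=\|O\|^2-\sum_\alpha\|O_\alpha^-\|^2 .$$
Thus $[O]$ is the norm of an orthogonal projection of $O$. In particular, it is a seminorm and $[O]\le\|O\|$. We have $\|O(P)\|^2=\tau\operatorname{tr}(QG^2)$ and $O(P)_\alpha=\sqrt\tau\,P^{1/2}M_\alpha WB^TG$. Hence
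$$\tau\nu=[O(P)]^2.\tag{16}$$

**Lemma 4.** Let $\Gamma=g(P_*,\tau,x)-f(\tau,x)$. Every minimizer $P$ of $g(\cdot,\tau,x)$ satisfies $[O(P)]\ge[O(P_*)]-\sqrt\Gamma$.

*Proof:* Take the polar decomposition $P_*^{1/2}P^{-1/2}=\Theta C$, with $\Theta$ orthogonal and $C$ positive definite. Both factors belong to $\mathcal A$. The path $P_t=P^{1/2}C^{2t}P^{1/2}$, $0\le t\le1$, runs in $\mathcal P$ from $P$ to $P_*$.

Obtain $Z_t$ from $Z(P)$ by replacing $P^{1/2}$ with $C^tP^{1/2}$. Then
$$Z_t^TZ_t=Z(P_t)^TZ(P_t),\qquad Z_0^TZ_1=Z_{1/2}^TZ_{1/2}.$$
Let $\ell(t)=\log\det(Z_t^TZ_t)$, and let $\theta_i$ be the principal angles between the ranges of $Z_0$ and $Z_1$. Then
$$\sum_i\sin^2\theta_i\le-\log\prod_i\cos^2\theta_i=\ell(0)+\ell(1)-2\ell(\tfrac12).$$
The function $\operatorname{tr}P_t$ is convex in $t$, and $\log\det P_t$ is affine. By (15), the right side is at most
$$g(P)+g(P_*)-2g(P_{1/2})\le g(P_*)-g(P)=\Gamma.$$

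The squared Frobenius distance between the two orthogonal projections is $2\sum_i\sin^2\theta_i$. Both projections are symmetric, so their upper right blocks are at distance at most $\sqrt\Gamma$. Finally, $Z(P_*)=\operatorname{diag}(I,I,\Theta,\dots,\Theta)Z_1$. Since $\Theta$ commutes with $J$, this change of coordinates preserves the seminorm of the upper right block. ∎

### B. Completion of the upper bounds

*Proof of Theorem 3 for $a=0$:* Put
$$p=\frac m{\tau+m},\qquad \Delta=\log(\tau+m)-F(\tau),\qquad \widehat O=\frac{\sqrt\tau}{\tau+m}E_*L_*^T .$$
By (9), $\Delta\ge0$ and $\mathbb E\Gamma\le d\Delta$.

Equation (8) gives $\mathbb E\|B_*\|^2\le\mathbb E\operatorname{tr}Q_*=md$. By parts 1 and 4 of Lemma 1,
$$\mathbb E\|\tilde B_*B_*^T\|^2\le md,\qquad \mathbb E\|(\tilde B_*B_*^T)^-\|^2\le md/2.$$
Therefore
$$\mathbb E\big([\widehat O]^2\big)=\frac\tau{(\tau+m)^2}\Big(md-\mathbb E\|(\tilde B_*B_*^T)^-\|^2\Big)\ge d\,\frac{p(1-p)}2.\tag{17}$$
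Wick's formula, (8) and part 2 of Lemma 1 give
$$\mathbb E\|Q_*-mI\|^2=\mathbb E\|\tilde B_*B_*^T\|^2+\mathbb E\operatorname{tr}\big((\tilde B_*B_*^T)^2\big)\le\tfrac32md.$$
Let $q_i$ be the eigenvalues of $Q_*$. Since $4\tau q_i\le(\tau+q_i)^2$,
$$\mathbb E\|O(P_*)-\widehat O\|^2=\mathbb E\sum_i\frac{\tau q_i(q_i-m)^2}{(\tau+q_i)^2(\tau+m)^2}\le d\,\frac{3p^2}{8m}.\tag{18}$$

By (16) and Lemma 4, we may apply (14) with
$$w=\frac1\tau\Big([\widehat O]-\|O(P_*)-\widehat O\|-\sqrt\Gamma\Big)_+^2 .$$
The triangle inequality in $L^2$, together with (17) and (18), gives
$$\frac{\tau\,\mathbb Ew}d\ge\bigg(\sqrt{\frac{p(1-p)}2}-p\sqrt{\frac3{8m}}-\sqrt\Delta\bigg)_+^2.$$
Regard $\Delta$ as a locally Lipschitz function of $p\in(0,1)$. Inequality (14) becomes
$$\Delta'(p)\ge\frac1{m(1-p)}\cdot\frac{\tau\,\mathbb Ew}d .$$
Put $\kappa=\frac12+\sqrt{3/8}$, and use $(u-v)_+^2\ge u^2-2uv$ for $u,v\ge0$. Almost everywhere on the set where $\Delta\le p^2/(4m)$, we obtain
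$$\Big(\Delta-\frac{p^2}{4m}\Big)'\ge-\frac{\sqrt2\,\kappa}{m^{3/2}}\cdot\frac{p^{3/2}}{\sqrt{1-p}}.$$

The function $\Delta-p^2/(4m)$ has a nonnegative lower limit at $p=0$. Integrate over any maximal interval on which it is negative, starting at the left endpoint. Since $\int_0^1p^{3/2}(1-p)^{-1/2}\,dp=3\pi/8$, we get
$$\Delta-\frac{p^2}{4m}\ge-\frac{3\pi\sqrt2\,\kappa}8\,m^{-3/2}\ge-2m^{-3/2}\qquad(0<p<1).$$
Let $p\to1$, that is, $\tau\to0$. Together with $\Delta\ge0$, this gives $F(0+)\le\lambda_m$. Now use (6). ∎

*Proof of Theorem 1:* Write $n=n_r$ and $D_i=I+\sum_{l\le i}M(h_l)^TM(h_l)$. Apply Theorem 3 conditionally on $D_{i-1}$, with $m=n-i+1$, for $i=1,\dots,n$. By (2),
$$d\,\mathcal I_{STBC}=\mathbb E\Psi_0(D_n)\le\Psi_n(I)+d\sum_{m=1}^n\lambda_m .$$
To bound $\Psi_n(I)$, take $P=nyI$. The matrix $\Phi(I)$ has size $Rd$ and trace $\rho d$, so the arithmetic-geometric mean inequality gives
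$$\frac1d\Psi_n(I)\le R\log\Big(1+\frac{ny\rho}R\Big)+ny-n\log(ny).$$
Minimizing over $y$, we obtain
$$\mathcal I_{STBC}\le\mathcal C_\infty(R,n,\rho)+n-n\log n+\sum_{m=1}^n\lambda_m .$$
This proves parts 1 and 2. For $a=0$, the inequality $\lambda_m\le\log m$ gives the bound $\varepsilon_{\mathbb R}(n)$. By (1), we also have
$$
\begin{aligned}
\sum_{m=1}^n\big(\lambda_m-\psi(2m)+\log2\big)&\le\sum_{m=1}^\infty\Big(\min\Big\{\frac1{4m},\frac2{m^{3/2}}\Big\}+\frac1{48m^2}\Big)\\
&\le\frac14\sum_{m=1}^{64}\frac1m+\frac12+\frac{\pi^2}{288}<\frac74 .
\end{aligned}
$$
This completes part 3. ∎

## VI. Codes That Attain the Bounds

As before, write $n=n_r$. From (3),
$$\mathcal C_\infty(n,n,\rho)-n\log\rho+n=n\min_{y>0}\Big\{\log\Big(1+\frac1{y\rho}\Big)+y\Big\}\longrightarrow0\qquad(\rho\to\infty).\tag{19}$$

### A. V-BLAST and the punctured Perfect codes

The following lemma is a standard Gaussian computation. We include its proof.

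**Lemma 5.** For positive integers $R$ and $n$, $\ \mathcal C_{R\times n}\ge\mathcal C_\infty(R,n,\rho)$.

*Proof:* Let $H$ be $n\times R$. Put $\sigma=R/\rho$ and $u=\operatorname{tr}\big(H^HH(\sigma I+H^HH)^{-1}\big)$. Then $0\le u\le\min(R,n)$ and $\rho\,\partial_\rho\mathcal C_{R\times n}=\mathbb Eu$. Gaussian integration by parts gives
$$\mathbb Eu=\mathbb E\big[(n-u)\operatorname{tr}\big((\sigma I+H^HH)^{-1}\big)\big].$$
By convexity,
$$\sigma\,\mathbb Eu=\mathbb E[(R-u)(n-u)]\ge(R-\mathbb Eu)(n-\mathbb Eu).$$

The expression in (3) is strictly convex in $\log y$. At its minimizer,
$$u_\infty:=\rho\,\partial_\rho\mathcal C_\infty=\frac{Rny}{\sigma+ny}=n(1-y).$$
Hence $0<u_\infty<\min(R,n)$ and $\sigma u_\infty=(R-u_\infty)(n-u_\infty)$. The function $(R-t)(n-t)-\sigma t$ is strictly decreasing on $[0,\min(R,n)]$, so $\mathbb Eu\ge u_\infty$. Both $\mathcal C_{R\times n}$ and $\mathcal C_\infty$ vanish at $\rho=0$, and integration finishes the proof. ∎

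*Proof of part 1 of Theorem 2:* V-BLAST on $R$ antennas has mutual information $\mathcal C_{R\times n}$. Each layer of a Perfect code is a unitary transform of $n_t$ symbols, placed on a cyclic diagonal with factors of modulus one [7], [8]. With $R$ layers, after a unitary change of symbols, each time slot therefore uses V-BLAST on $R$ distinct antennas. The mutual information is again $\mathcal C_{R\times n}$, and Lemma 5 applies.

For $R=n$, Gram–Schmidt orthogonalization expresses $\det(HH^H)$ as a product of Gamma variables of shapes $1,\dots,n$. By monotone convergence,
$$\mathcal C_{n\times n}=n\log\frac\rho n+\sum_{m=1}^n\psi(m)+o(1).$$
Now subtract (19). ∎

### B. The stacked Alamouti code and the generalized Silver codes

*Proof of part 2 of Theorem 2:* Send $n$ independent Alamouti blocks of equal energy on $n$ disjoint pairs of antennas. Identify pairs of complex numbers with quaternions. The equivalent channel is then $\sqrt{\rho/(2n)}$ times an $n\times n$ matrix of independent quaternionic Gaussian entries, whose real components have variance $\frac12$.

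Quaternionic Gram–Schmidt orthogonalization gives squared lengths that are Gamma variables of shapes $2,4,\dots,2n$. Each occurs to the fourth power in the real Gram determinant, and $d=4$. Thus $\mathcal I_{STBC}=\mathcal I_A+o(1)$, and (19) gives the claim.

Next consider a generalized Silver code [6, Sections IV and V]. Its weight matrices have equal norm and are orthogonal for the real trace inner product. Those of the first layer span the block diagonal matrices with $n_t/2$ Alamouti blocks. Each further layer is obtained by multiplying the first by a tensor product of Pauli matrices and a phase. It therefore has one block in each block row and block column, and each such block is an Alamouti block times a fixed phase.

Suppose that the $n$ layers occupy disjoint positions. This is the case for the multipliers $I$, $\mathbf F_4$ and $\mathbf F_6$ used in the three examples of [6]. After an orthogonal change of symbols, each pair of time slots carries $n$ independent Alamouti blocks on distinct antenna pairs. The log-determinant in (2) splits into a sum over these pairs of slots. In each summand, the phases can be absorbed into $H$ without changing its distribution. The code thus has the mutual information of the stacked Alamouti code at every SNR. ∎

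### C. Proofs of the corollaries

The inequalities of Corollary 1 follow from Theorem 1, part 1 of Theorem 2 and (4). For $R=n\le n_t/2$, Theorem 2 also gives
$$\liminf_{\rho\to\infty}\,(\mathcal I^*-\mathcal C_{n\times n})\ge\varepsilon_{\mathbb H}(n)-\varepsilon_{\mathbb C}(n)\ge\tfrac14\log n-\tfrac12.$$
So the coefficient $\frac14$ cannot be reduced.

All statements of Corollary 2 except (5) follow from Theorems 1 and 2 and (19). The bounds of Theorem 1 are uniform over codes, so they allow the code and its delay to vary with the SNR.

For (5), apply Lemma 5 with $R=n_t$, omit the positive term $ny$ in (3), and minimize what remains. This gives
$$\mathcal C_{n_t\times n}\ge n\log\rho-n+(n_t-n)\log\frac{n_t}{n_t-n}.$$
Subtracting $\mathcal I^*\le n\log\rho-n+\varepsilon_{\mathbb R}(n)+o(1)$ completes the proof. ∎

## VII. Discussion

Once an integer code rate $R\le n_t$ is fixed, transmit antennas beyond $R$ and long delays add little ergodic mutual information. They add less than half a nat to a complex-linear code, and at most $\frac14\log n_r+O(1)$ nats to any linear code. The advantage of the generalized Silver codes over the punctured Perfect codes, observed in [6], is $\varepsilon_{\mathbb H}(n_r)-\varepsilon_{\mathbb C}(n_r)$ at high SNR when the layers are disjoint. Up to an absolute constant, this is the largest advantage that any full-rate linear code can have.

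Three questions are not settled here.

1. We expect that $\varepsilon_{\mathbb H}(n_r)$ is the exact constant for all linear codes, but we have proved this only up to the additive term $7/4$. For small $n_r$, the bound $\varepsilon_{\mathbb R}(n_r)$ is the better of the two general bounds.
2. For unrestricted linear codes with $n_r<n_t<2n_r$, or at finite SNR, a gap of order $\log n_r$ remains between our upper and lower bounds.
3. For $R>n_r$, the exact optimum is not $\mathcal C_{R\times n_r}$ in general, even among complex-linear codes. Take $n_r=1$ and the rate-2 code of all complex symmetric $3\times3$ matrices, with orthogonal weights of equal norm. Its complex Gram matrix has nonzero eigenvalues $\frac\rho4\|h\|^2(2,1,1)$. Hence $\mathcal I_{STBC}-\log\rho\to\psi(3)-\frac53\log2\approx-0.232$, while $\mathcal C_{2\times1}-\log\rho\to\psi(2)-\log2\approx-0.270$. The best codes at such rates remain to be identified.
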